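\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The Short Pulse equation without conditions at infinity]
{The Short Pulse equation on the half lines without conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Short Pulse equation $u_{xt}=u+\frac16(u^3)_{xx}$ on the half-lines $x\ge0$ and $x\le0$. Karpenko and Shepelsky showed that a smooth decaying solution of the right problem is determined by its initial data alone. We prove that neither decay nor differentiability is needed: two continuous distributional solutions in a half-strip $x\ge0$, $0\le t\le T$ coincide as soon as their initial data differ by a constant. No growth condition is imposed. The statement is false for the linearized equation, and we show that it is false for locally bounded entropy solutions. For bounded Lipschitz data we give a necessary and sufficient condition for the local existence of a bounded solution with bounded slope. It holds for all such data in $L^p$ if $p<4$, but not if $p=4$. For the left problem we prove uniqueness without conditions at infinity, prove existence for continuous boundary values, and characterize the data for which the solution is locally in $H^2$.
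\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering method solves an integrable equation by following in time the spectral data of one of the two linear equations of its Lax pair \cite{AKNS}. These data are usually defined through Jost solutions, so the solution is assumed to decay at infinity at all times. The same holds for the unified transform of Fokas \cite{F}, which extends the method to domains with a boundary. Another extension, based on the evolution of Weyl functions, can work with bounded coefficients instead; see \cite{Sak12} and the references there.

In each case uniqueness is obtained within a class of solutions whose behavior at infinity is prescribed. Some restriction is in general unavoidable. For instance, bounded solutions of the Korteweg--de Vries equation are determined by their initial data, although nonzero solutions with zero data exist; see \cite{CKV}.

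This paper is concerned with the Short Pulse (SP) equation
\begin{equation}\label{SP}
u_{xt}=u+\tfrac16(u^3)_{xx},
\end{equation}
derived by Sch\"afer and Wayne \cite{SW} for optical pulses that are too short to be described by an envelope equation. Its Cauchy problem in $H^2(\R)$ is studied in \cite{SW,PS}, wave breaking in \cite{LPS}, and entropy solutions in \cite{CdR1,CdR2}. Sakovich and Sakovich \cite{SS} found a transformation of \eqref{SP} to the sine--Gordon equation, and the Lax pair
\begin{equation}\label{Lax}
\Phi_x=\lambda(\sigma_3+u_x\sigma_1)\Phi,\qquad
\Phi_t=\Big(\frac{\lambda u^2}{2}(\sigma_3+u_x\sigma_1)+\frac{1}{4\lambda}\sigma_3+\frac u2\,\Omega\Big)\Phi
\end{equation}
(the matrices are defined below). The Riemann--Hilbert (RH) formalism on the line is developed in \cite{BSZ}.

We consider \eqref{SP} in the half-strips $Q_T^\pm=\{\pm x\ge0,\ 0\le t\le T\}$. By a \emph{solution} we mean a real function, continuous on the closed half-strip, that satisfies \eqref{SP} in the sense of distributions in the interior. \emph{Problem I} is to find a solution on $Q_T^+$ with $u(x,0)=u_0(x)$. \emph{Problem II} is to find a solution on $Q_T^-$, with $u_x$ continuous on $Q_T^-$, such that
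\[
u(x,0)=u_0(x),\qquad u(0,t)=v_0(t),\qquad u_x(0,t)=v_1(t).
\]

These problems were recently treated by Karpenko and Shepelsky \cite{KS}; see \cite{K} for the corresponding sine--Gordon problems. They prove uniqueness among classical solutions for which $u_x(\cdot,t)$ and $u_{xx}(\cdot,t)$ are integrable for all $t$. Their existence results concern data in the weighted space $H^{3,2}$, and assume a positive lower bound for a quantity computed from the solution of an RH problem. Our question is how much of this is needed. The main result, Theorem~\ref{thm:main}, removes all the hypotheses of the uniqueness statement for Problem~I:

\smallskip
\begin{quote}
\emph{Two solutions on $Q_T^+$ whose initial data differ by a constant are equal. Nothing is assumed at $x=0$ or as $x\to+\infty$.}
\end{quote}
\smallskip

This is a nonlinear effect. The linearized equation $U_{xt}=U$ has the entire solution $\sum_{n\ge0}x^nt^{n+1}/(n!\,(n+1)!)$ with zero initial data, and uniqueness for that equation requires growth conditions; see \cite{H}. Moreover, continuity cannot be replaced by local boundedness together with the entropy condition (Proposition~\ref{prop:shock}). We do not know whether globally bounded entropy solutions are unique.

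The proof uses \eqref{Lax} for real $\lambda>0$. For such $\lambda$ the $x$-equation has a Weyl solution whatever the potential is. Along a characteristic, the $t$-equation becomes a Dirac system whose potential is $u$ itself, and the Weyl solution of the $x$-equation turns out to be a Weyl solution of this system too. A local Borg--Marchenko theorem then recovers $u$. The closest earlier argument is due to Sakhnovich \cite{Sak12}. He used the evolution of the Weyl function and the monotonicity of an indefinite form to show that, under suitable assumptions, the boundary values of a sine--Gordon solution with bounded derivative in a quarter-plane determine its initial values. We argue in the opposite direction, on a finite time interval and with no bound on the solution.

The paper is organized as follows.

In Section~\ref{sec:2} we construct characteristics, eigenfunctions and the Weyl solution for an arbitrary continuous solution.

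In Section~\ref{sec:3} we prove uniqueness for Problem I, derive some consequences, and give the counterexample with shocks.

In Section~\ref{sec:4} we prove uniqueness for Problem II.

In Section~\ref{sec:5} we determine exactly which bounded Lipschitz data give a bounded solution of Problem I with bounded slope. For square integrable data we continue this solution up to wave breaking. We do not have an existence criterion outside the class of bounded solutions with bounded slope.

In Section~\ref{sec:6} we solve Problem II for continuous boundary values, and show that $H^2$ regularity requires a further compatibility condition.

\begin{notations*}
We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\Omega=\sigma_1\sigma_3=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\phi\in\R^2$, $|\phi|$ is the Euclidean norm and $\langle\phi\rangle=\phi_1^2-\phi_2^2$. A dot denotes $\mathrm d/\mathrm dt$, and $(\cI f)(x,t)=\int_0^tf(x,s)\dd s$. The letter $K$ stands for constants that may change from line to line.
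\end{notations*}

\section{Eigenfunctions and Spectral Functions}\label{sec:2}

In this section $u$ is a solution on $Q_T^+$ and $u_0=u(\cdot,0)$.

\subsection{Characteristics}

Put $g(x,t)=\int_0^xu(y,t)\dd y$. By \eqref{SP}, the distribution $u_t-\frac16(u^3)_x-g$ does not depend on $x$. Pairing it with a test function of $x$ of integral one, we see that it is the derivative of a function $c\in C[0,T]$. We normalize $c(0)=u_0(0)$ and set $z=u-c(t)$. Then
\begin{equation}\label{z}
z_t-\tfrac16(u^3)_x=g,\qquad z(x,0)=u_0(x)-u_0(0).
\end{equation}
Since $z$, $u$ and $g$ are continuous, \eqref{z} also holds in integral form on every rectangle in $Q_T^+$.

Consider the system
\begin{equation}\label{char}
\dot X=-\tfrac12\big(Z+c(t)\big)^2,\qquad \dot Z=g(X,t),\qquad X>0.
\end{equation}
Its right-hand side is continuous, is $C^1$ in $(X,Z)$ because $g_x=u$, and is divergence free. Hence \eqref{char} generates a unique local flow, which is $C^1$ and preserves area.

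The next two lemmas are versions of known facts about $C^1$ solutions of first order equations \cite{Pl} and continuous solutions of balance laws \cite{D}. We prove them because $c$ is only continuous.

\begin{lemma}\label{lem:graph}
If a solution of \eqref{char} satisfies $Z(t)=z(X(t),t)$ at one time, then it does so on its whole interval of existence.
\end{lemma}

\begin{proof}
The set of such times is closed. By uniqueness for \eqref{char}, it is also open, provided that through every point $(x_0,t_0)$ with $x_0>0$ there passes a local solution of \eqref{char} lying on the graph of $z$.

For $0<\varepsilon\le1$, let $z_\varepsilon$ and $g_\varepsilon$ be the averages of $z$ and $g$ over $[x,x+\varepsilon]$. Let $u_+=u(x+\varepsilon,t)$ and $a_\varepsilon=\frac16(u_+^2+u_+u+u^2)$. By the integral form of \eqref{z}, $z_\varepsilon$ is $C^1$ and
\[
\partial_tz_\varepsilon-a_\varepsilon\,\partial_xz_\varepsilon=g_\varepsilon .
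\]
Peano's theorem gives solutions of $\dot X_\varepsilon=-a_\varepsilon(X_\varepsilon,t)$, $X_\varepsilon(t_0)=x_0$, which are uniformly Lipschitz on a fixed neighborhood of $t_0$ in $[0,T]$. Along them,
\[
z_\varepsilon(X_\varepsilon(t),t)=z_\varepsilon(x_0,t_0)+\int_{t_0}^tg_\varepsilon(X_\varepsilon(s),s)\dd s .
\]
As $\varepsilon\to0$, the functions $a_\varepsilon,z_\varepsilon,g_\varepsilon$ converge locally uniformly to $\frac12u^2,z,g$. If $X$ is the uniform limit of a subsequence of $X_\varepsilon$, then $(X,z(X,t))$ solves \eqref{char}.
\end{proof}

We call $X(t)>0$ a \emph{characteristic} if $(X,z(X,t))$ solves \eqref{char}. Then $\dot X=-\frac12u^2(X,t)\le0$. By Lemma~\ref{lem:graph}, exactly one maximal characteristic passes through each point with $x>0$, so distinct characteristics do not meet. A characteristic can be continued as long as it stays in a compact subset of $\{x>0\}$. We denote by $X(a,t)$ the characteristic with $X(a,0)=a$.

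\begin{lemma}\label{lem:chain}
Let $\beta\in C^\infty(\R)$, and let $F(Z,t)$ be continuous with $F_Z=\frac12(Z+c(t))^2\beta'(Z)$. Then, in the sense of distributions,
\[
\beta(z)_t-F(z,t)_x=g\,\beta'(z).
\]
\end{lemma}

\begin{proof}
The statement is local and is not affected by adding a function of $t$ to $F$. So we may assume that $\beta$ has compact support. We use the kinetic function of \cite{LPT}: let $\chi(x,Z,t)$ be the indicator of $\{Z<z(x,t)\}$. By Lemma~\ref{lem:graph}, no trajectory of \eqref{char} crosses the graph of $z$, so $\chi$ is constant along the flow. Since the flow is $C^1$ and preserves area,
\[
\chi_t-\tfrac12(Z+c)^2\chi_x+g\chi_Z=0
\]
in the sense of distributions. Test this equation with $\beta'(Z)\varphi(x,t)$. The claim follows because $\int\chi\beta'\dd Z=\beta(z)$, $\int\chi\beta''\dd Z=\beta'(z)$, and $\int\chi F_Z\dd Z$ differs from $F(z,t)$ by a function of $t$.
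\end{proof}

\subsection{Eigenfunctions}

The coefficients in \eqref{Lax} contain $u_x$, which need not be a function. A gauge transformation removes this derivative.

\begin{proposition}\label{prop:lax}
For every $\lambda>0$ there is a continuous real matrix function $\Phi(x,t)=\Phi(x,t,\lambda)$ on $Q_T^+$, with $\det\Phi=1$ and $\Phi(0,0)=I$, that has the following properties.
\begin{enumerate}[(a)]
\item $\Phi(\cdot,0)$ depends only on $\lambda$ and on the function $u_0-u_0(0)$.
\item If $\xi\in\R^2$ and $\phi=\Phi\xi$, then $\partial_x\langle\phi\rangle=2\lambda|\phi|^2$.
\item Along every characteristic,
\begin{equation}\label{Dirac}
\frac{\mathrm d}{\mathrm dt}\Phi(X(t),t)=\Big(\frac1{4\lambda}\sigma_3+\frac{u(X(t),t)}{2}\,\Omega\Big)\Phi(X(t),t).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W=\eul^{2\lambda z\sigma_1}$ and
\[
A=\lambda\sigma_3W,\qquad
B_0=\Big(\Big(\frac{\lambda u^2}2+\frac1{4\lambda}\Big)\sigma_3+\frac u2\,\Omega\Big)W,\qquad
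B=B_0-\lambda g\sigma_1 .
\]
Regard $A$ and $B_0$ as functions of $(z,t)$, with $u=z+c(t)$. From $\sigma_3\sigma_1=-\Omega$ and $\Omega\sigma_1=-\sigma_3$ we get
\[
\partial_zA=-2\lambda^2\Omega W,\qquad \partial_zB_0=-\lambda^2u^2\Omega W=\tfrac12u^2\,\partial_zA .
\]
Lemma~\ref{lem:chain}, applied to each entry, and the identity $g_x=u$ give
\[
A_t-B_x=-2\lambda^2g\,\Omega W+\lambda u\sigma_1 .
\]
Since $\sigma_3$ and $\Omega$ anticommute with $\sigma_1$, we have $[\sigma_3W,\Omega W]=[\sigma_3,\Omega]=-2\sigma_1$ and $[\sigma_3W,\sigma_1]=-2\Omega W$. Thus $[A,B]=-\lambda u\sigma_1+2\lambda^2g\,\Omega W$, and so
\[
A_t-B_x+[A,B]=0 .
\]
By Lemma~\ref{lem:frob}, there is $\Psi\in C^1(Q_T^+)$ with $\Psi_x=A\Psi$, $\Psi_t=B\Psi$ and $\Psi(0,0)=I$. As $A$ and $B$ are traceless, $\det\Psi=1$. Define
\[
\Phi=\eul^{\lambda z\sigma_1}\Psi .
\]

Property (a) follows from the formula for $z(x,0)$ in \eqref{z}. For (b), let $\psi=\Psi\xi$. The matrix $\eul^{\lambda z\sigma_1}$ is symmetric and preserves $\langle\cdot\rangle$. Hence
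\[
\partial_x\langle\phi\rangle=\partial_x\langle\psi\rangle=2\psi^{\top}\sigma_3A\psi=2\lambda\,\psi^{\top}W\psi=2\lambda|\phi|^2 .
\]
Finally, along a characteristic we have $\dot z=g$ and
\[
\dot\Psi=\big(B-\tfrac12u^2A\big)\Psi=\Big(\frac1{4\lambda}\sigma_3+\frac u2\Omega\Big)W\Psi-\lambda g\sigma_1\Psi .
\]
Multiplying by $\eul^{\lambda z\sigma_1}$ and using the anticommutation once more, we obtain (c).
\end{proof}

The potential enters \eqref{Dirac} through a skew-symmetric matrix. Therefore, however large $u$ is, every $\phi=\Phi\xi$ satisfies
\begin{equation}\label{growth}
\eul^{-t/(4\lambda)}|\phi(a,0)|\le|\phi(X(a,t),t)|\le\eul^{t/(4\lambda)}|\phi(a,0)| .
\end{equation}

\subsection{The Weyl solution}

We first show that no characteristic comes in from infinity.

\begin{lemma}\label{lem:escape}
For large $a$ the characteristic $X(a,\cdot)$ is defined on $[0,T]$, and $X(a,T)\to\infty$ as $a\to\infty$. Every point of $Q_T^+$ with $x>0$ lies on some characteristic $X(a,\cdot)$.
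\end{lemma}

\begin{proof}
Take $\lambda=1$ and $\xi=(1,0)^\top$. By (b), $\partial_x\langle\phi\rangle\ge2\langle\phi\rangle$, so $|\phi(a,0)|^2\ge\langle\phi(a,0)\rangle\ge\eul^{2a}$. By \eqref{growth}, $|\phi|\ge\eul^{a-T/4}$ along $X(a,\cdot)$. But $\phi$ is bounded on each rectangle $[0,R]\times[0,T]$. So for large $a$ the characteristic never enters this rectangle. Being nonincreasing, it exists on $[0,T]$.

Now follow the characteristic through $(x,t)$ backward in time. It moves to the right, and it cannot meet a characteristic $X(a,\cdot)$ with $X(a,T)>x$. Hence it stays bounded and reaches the initial line.
\end{proof}

\begin{proposition}\label{prop:weyl}
For every $\lambda>0$ there is a unit vector $\xi\in\R^2$ such that $\langle\Phi(x,0)\xi\rangle\le0$ for all $x\ge0$. Any such vector satisfies
\[
\langle\Phi(x,t)\xi\rangle\le0\qquad\text{for all }(x,t)\in Q_T^+ .
\]
\end{proposition}

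\begin{proof}
The sets $\{|\xi|=1:\langle\Phi(R,0)\xi\rangle\le0\}$ are compact and nonempty, and by (b) they decrease as $R$ grows. So they have a common point $\xi$. Let $\phi=\Phi\xi$. By (b),
\[
2\lambda\int_0^\infty|\phi(x,0)|^2\dd x\le-\langle\xi\rangle\le1 .
\]
Hence $\phi(a_n,0)\to0$ for some sequence $a_n\to\infty$. Fix $(x,t)$. For large $n$ we have $X(a_n,t)>x$ by Lemma~\ref{lem:escape}. Then (b) and \eqref{growth} give
\[
\langle\phi(x,t)\rangle\le\langle\phi(X(a_n,t),t)\rangle\le\eul^{T/(2\lambda)}|\phi(a_n,0)|^2\longrightarrow0 .\qedhere
\]
\end{proof}

We call $\phi=\Phi\xi$ the Weyl solution, and $m(x,t,\lambda)=\phi_1/\phi_2\in[-1,1]$ the Weyl function.

\section{The uniqueness result for Problem I}\label{sec:3}

\subsection{The inverse $t$-spectral problem}

The following lemma is a local Borg--Marchenko theorem. Such theorems go back to Simon \cite{Si}, and were proved for skew-selfadjoint Dirac systems in \cite{Sak06}. We need a version with a real spectral parameter, and we prove it by the method of Bennewitz \cite{B}.

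\begin{lemma}\label{lem:BM}
Let $p,\tilde p\in C[0,\tau]$ be real, and let $S(t,\zeta)$ and $\tilde S(t,\zeta)$ solve
\[
\dot S=(\zeta\sigma_3+p\,\Omega)S,\qquad \dot{\tilde S}=(\zeta\sigma_3+\tilde p\,\Omega)\tilde S,\qquad S(0,\zeta)=\tilde S(0,\zeta)=I .
\]
Suppose that for every $\zeta>0$ there is a unit vector $\xi\in\R^2$ such that $\langle S(t,\zeta)\xi\rangle\le0$ and $\langle\tilde S(t,\zeta)\xi\rangle\le0$ for all $t\in[0,\tau]$. Then $p=\tilde p$.
\end{lemma}

\begin{proof}
The matrices $S$ and $\tilde S$ are entire in $\zeta$ and have determinant one. They and their inverses have norm at most $\eul^{|\operatorname{Re}\zeta|t}$. Thus, for fixed $t$, the function $R=\tilde SS^{-1}$ is entire, of exponential type, and bounded on the imaginary axis.

Let $\zeta>0$, and put $\phi=S\xi$, $\psi=S\Omega\xi$, $\tilde\phi=\tilde S\xi$, $\tilde\psi=\tilde S\Omega\xi$. Since $\dot\phi_2=p\phi_1-\zeta\phi_2$ and $|\phi_1|\le|\phi_2|$, we have $|\phi|\le K\eul^{-\zeta t}$ with $K$ independent of $\zeta$. The same bound holds for $\tilde\phi$, while $|\psi|,|\tilde\psi|\le\eul^{\zeta t}$. Now
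\[
R=(\tilde\phi\ \ \tilde\psi)\,(\phi\ \ \psi)^{-1},\qquad\det(\phi\ \ \psi)=1,
\]
so each entry of $R$ has the form $\pm(\tilde\phi_i\psi_j-\tilde\psi_i\phi_j)$. Hence $R$ is bounded for $\zeta>0$. The symmetry $S(t,-\zeta)=\Omega S(t,\zeta)\Omega^{-1}$, which also holds for $\tilde S$, shows that $R$ is bounded for $\zeta<0$.

By the Phragm\'en--Lindel\"of principle in each quadrant and Liouville's theorem, $R$ does not depend on $\zeta$. Setting $\zeta=0$ gives $R=\eul^{\alpha(t)\Omega}$ with $\alpha=\int_0^t(\tilde p-p)\dd s$. On the other hand,
\[
\dot R=\zeta[\sigma_3,R]+\tilde p\,\Omega R-p\,R\Omega ,
\]
so $[\sigma_3,R]=0$. This means that $\sin\alpha\equiv0$. Hence $\alpha\equiv0$ and $p=\tilde p$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:main}
Let $u,\tilde u\in C(Q_T^+)$ be real distributional solutions of \eqref{SP} in the interior of $Q_T^+$. If $u(\cdot,0)-\tilde u(\cdot,0)$ is constant, then $u=\tilde u$ on $Q_T^+$.
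\end{theorem}

\begin{proof}
We mark the objects associated with $\tilde u$ by a tilde. By Proposition~\ref{prop:lax}(a), $\Phi(\cdot,0,\lambda)=\tilde\Phi(\cdot,0,\lambda)$. So we can use the same vector in Proposition~\ref{prop:weyl} for both solutions. For every $\lambda>0$ we obtain Weyl solutions $\phi$ and $\tilde\phi$ that agree at $t=0$, do not vanish, and satisfy $\langle\phi\rangle\le0$ and $\langle\tilde\phi\rangle\le0$ on $Q_T^+$.

Fix $a>0$ and an interval $[0,\tau]$ on which both $X(a,\cdot)$ and $\tilde X(a,\cdot)$ are defined. By \eqref{Dirac}, the hypothesis of Lemma~\ref{lem:BM} holds with
\[
\zeta=\frac1{4\lambda},\qquad \xi=\frac{\phi(a,0)}{|\phi(a,0)|},\qquad
p(t)=\tfrac12u(X(a,t),t),\qquad \tilde p(t)=\tfrac12\tilde u(\tilde X(a,t),t).
\]
Hence $p=\tilde p$. Since $\dot X=-2p^2$ and $\dot{\tilde X}=-2\tilde p^2$, the two characteristics coincide on $[0,\tau]$. It follows that they have the same maximal interval of existence, and that $u=\tilde u$ along them. By Lemma~\ref{lem:escape} these curves cover $Q_T^+\cap\{x>0\}$, and the theorem follows by continuity.
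\end{proof}

In particular, the shape of the initial profile fixes its additive constant. Part (iii) below identifies this constant for bounded data.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item A continuous solution of \eqref{SP} in the strip $\R\times[-T,T]$ is determined by its values at $t=0$.
\item A solution of Problem I with periodic initial data is periodic in $x$.
\item If $u_0$ is bounded and Problem I has a solution for some $T>0$, then
\[
\lim_{\varepsilon\downarrow0}\ \varepsilon\int_0^\infty\eul^{-\varepsilon x}u_0(x)\dd x=0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the theorem on every half-line $x\ge l$, and use the symmetry $(x,t)\mapsto(-x,-t)$ for negative times. For (ii), compare $u$ with its translate by a period.

To prove (iii), let $X(1,\cdot)$ be defined on $[0,\tau]$. Along it, \eqref{Dirac} gives $\dot m=\frac{m}{2\lambda}-\frac u2(1+m^2)$, so
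\[
m(t)=\eul^{-(\tau-t)/(2\lambda)}m(\tau)+\frac12\int_t^\tau\eul^{-(s-t)/(2\lambda)}\,u\,(1+m^2)\dd s .
\]
As $|m|\le1$, we first get $m=O(\lambda)$ on $[0,\tau/2]$, and then $m(1,0,\lambda)=\lambda u_0(1)+o(\lambda)$ as $\lambda\downarrow0$.

Next, $\psi=\eul^{-\lambda u_0\sigma_1}\phi(\cdot,0)$ satisfies $\psi'=\lambda\sigma_3\eul^{2\lambda u_0\sigma_1}\psi$ and $\langle\psi\rangle\le0$. The ratio $n=\psi_1/\psi_2$ therefore obeys $|n|\le1$ and, uniformly in $x$,
\[
n'=2\lambda n+2\lambda^2u_0(1+n^2)+O(\lambda^3).
\]
Integrating from infinity, we first get $n=O(\lambda)$ uniformly in $x$, and then
\[
n(1)=-2\lambda^2\int_1^\infty\eul^{-2\lambda(x-1)}u_0(x)\dd x+O(\lambda^2).
\]
But the definition of $\psi$ gives $n(1)=m(1,0,\lambda)-\lambda u_0(1)+O(\lambda^3)=o(\lambda)$. This proves (iii).
\end{proof}

\subsection{Solutions with shocks}

Call a locally bounded function $u$ an \emph{entropy solution} of \eqref{SP} if there is a locally bounded $v$ with $v_x=u$ such that $u$ is an entropy solution, in Kruzhkov's sense, of
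\begin{equation}\label{bal}
u_t-\tfrac16(u^3)_x=v .
\end{equation}
The next example is modeled on the solutions with infinitely many shocks that Goritskii and Panov \cite{GP} constructed for conservation laws without a source; see also \cite{GGP}.

\begin{proposition}\label{prop:shock}
There is an entropy solution, bounded on compact subsets of $[0,\infty)^2$, that vanishes for $xt<1$ but is not identically zero on any $Q_T^+$. Thus Theorem~\ref{thm:main} fails for locally bounded entropy solutions.
\end{proposition}

\begin{proof}
We look for $u=t^{-1}f(s)$ and $v=t^{-2}P(s)$, where $s=xt$. With $H=\frac16f^3-sf$, equation \eqref{bal} and the relation $v_x=u$ become
\begin{equation}\label{ode}
H'=-2f-P,\qquad P'=f .
\end{equation}
The Rankine--Hugoniot condition on a curve $s=\mathrm{const}$ says that $H$ is continuous there. Let $\gamma(s)=\frac13(2s)^{3/2}$. The cubic $\frac16f^3-sf=H$ has a unique root $f_+(H,s)\ge\sqrt{2s}$ if $H\ge-\gamma(s)$, and a unique root $f_-(H,s)\le-\sqrt{2s}$ if $H\le\gamma(s)$. These roots are continuous, and they are smooth where the inequalities are strict.

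Put $f=P=H=0$ for $s<1$. Starting from $H(1)=P(1)=0$, solve \eqref{ode} with $f=f_+$ until $H$ reaches $-\gamma$. Then continue with $f=f_-$ until $H$ reaches $\gamma$, and so on, keeping $H$ and $P$ continuous. Since $|f_\pm|\le K(\sqrt s+|H|^{1/3})$, Gronwall's inequality bounds $H$, $P$, $f$ and $H'$ on bounded intervals of $s$. Between two consecutive switches $H$ changes by at least $2\gamma(1)$. So the switches do not accumulate, and the solution is defined for all $s$.

It remains to check Oleinik's condition at a jump from $f_l$ on the left to $f_r$ on the right. For the flux $-u^3/6$ it requires $k^2+kf_l\le f_r^2+f_rf_l$, that is,
\[
(f_r-k)(f_r+f_l+k)\ge0\qquad\text{for all $k$ between $f_l$ and $f_r$.}
\]
At $s=1$ we have $f_l=0$ and $f_r=\sqrt6$, so the condition holds. At a switch, $f_l=\pm\sqrt{2s}$ is a double root of the cubic, so $f_r=-2f_l$. The condition becomes $(f_r-k)(k-f_l)\ge0$, which is true. Finally, $u$ and $v$ vanish for $xt<1$, so they are bounded on compact subsets of $[0,\infty)^2$.
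\end{proof}

\section{The uniqueness result for Problem II}\label{sec:4}

For Problem II uniqueness is a local matter. We will use the compatibility conditions of \cite{KS}:
\begin{equation}\label{comp}
\begin{gathered}
v_0(0)=u_0(0),\qquad v_1(0)=u_0'(0),\\
v_1\text{ is constant on every interval on which }v_0\equiv0 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:uniqII}
Problem II has at most one solution. If it has one, then \eqref{comp} holds.
\end{proposition}

\begin{proof}
The derivation of \eqref{z} applies on $Q_T^-$. Since $u_x$ is continuous, $z$ is $C^1$ and $z_t=\frac12u^2u_x+g$. At $x=0$ this gives $c=v_0-\frac12\int_0^tv_0^2v_1\dd s$. Thus two solutions $u$ and $\tilde u$ with the same data have the same function $c$. Their difference $d=z-\tilde z$ is $C^1$, vanishes at $t=0$ and at $x=0$, and satisfies
\[
d_t-\tfrac12u^2d_x=\tfrac12(u+\tilde u)\tilde u_x\,d+\int_0^xd(y,t)\dd y .
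\]
Followed backward in time, an integral curve of $\dot X=-\frac12u^2$ that starts in $[-R,0]\times[0,T]$ stays there until it reaches $t=0$ or $x=0$. Hence $D(t)=\max_{[-R,0]}|d(\cdot,t)|$ satisfies $D(t)\le K\int_0^tD(s)\dd s$, and so $d=0$.

The first line of \eqref{comp} follows from continuity. If $v_0=0$ on $[t_1,t_2]$, then $u=O(\varepsilon)$ on $[-\varepsilon,0]\times[t_1,t_2]$. Integrating $(u_x)_t-\frac12(u^2u_x)_x=u$ over this rectangle gives
\[
\int_{-\varepsilon}^0\big(u_x(x,t_2)-u_x(x,t_1)\big)\dd x=O(\varepsilon^2).
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get $v_1(t_1)=v_1(t_2)$.
\end{proof}

\section{The existence result for Problem I}\label{sec:5}

By Corollary~\ref{cor}(iii), Problem I can be unsolvable for data as simple as $u_0\equiv1$. We now show that, for bounded solutions with bounded slope, the only obstruction is a linear one. In this section $\|\cdot\|$ denotes the supremum norm.

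\begin{theorem}\label{thm:ex}
Let $u_0\in W^{1,\infty}(0,\infty)$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For some $T>0$, Problem I has a solution with $u,u_x\in L^\infty(Q_T^+)$.
\item For some $T_0>0$, the equation $U_{xt}=U$ has a bounded continuous distributional solution on $Q^+_{T_0}$ with $U(\cdot,0)=u_0$.
\end{enumerate}
If \textup{(ii)} holds with $\|U\|+\|u_0'\|\le M_0$, then $T$ and the bounds on $u$ and $u_x$ depend only on $T_0$ and $M_0$. For two such data, $\|u-\tilde u\|\le K(M_0)\|U-\tilde U\|$.
\end{theorem}

\begin{proof}
Write $N=\frac16u^3$. For continuous functions with initial value $u_0$, the linear equation and (when $u_x$ is bounded) equation \eqref{SP} are equivalent, respectively, to
\begin{equation}\label{int}
U_x=u_0'+\cI U,\qquad\qquad (u-\cI N_x)_x=u_0'+\cI u .
\end{equation}

\textbf{1.} \emph{The linear kernel.} As in \cite{PS}, we use the Bessel kernel $E(y,t)=e(yt)$, where $e(r)=J_0(2\sqrt r)$. It satisfies $E_{yt}=-E$, and
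\[
e^{(n)}(r)=(-1)^nr^{-n/2}J_n(2\sqrt r)=O\big((1+r)^{-n/2-1/4}\big).
\]
The point is that $e''$ is integrable, although $e'$ is not. Thus the operator
\[
L(t)f(x)=tf(x)-\int_0^\infty E_{yy}(y,t)f(x+y)\dd y
\]
obeys $\|L(t)f\|\le Kt\|f\|$. Let $f$ be bounded and Lipschitz. Integrating by parts and using $E_{yy}(0,t)=t^2/2$ and $E_{yyy}=-\int_0^tE_{yy}(y,s)\dd s$, we find
\begin{equation}\label{L}
\partial_xL(t)f=L(t)f'=tf'+\int_0^tL(s)f\dd s .
\end{equation}
For $F$ bounded and continuous on $Q_T^+$, put $\Lambda F=\int_0^tL(t-s)F(\cdot,s)\dd s$. This function is continuous, and $\|\Lambda F\|\le KT^2\|F\|$. If $F_x$ is bounded, then \eqref{L} gives
\begin{equation}\label{Lam}
(\Lambda F)_x=\Lambda F_x=\cI(\cI F_x+\Lambda F).
\end{equation}

\textbf{2.} \emph{\textup{(i)} implies \textup{(ii)}.} Put $U=u-\cI N_x-\Lambda N$. This function is bounded. It is continuous, because $\cI N_x=z-z(\cdot,0)-\cI g$ by \eqref{z}, and it equals $u_0$ at $t=0$. By \eqref{int} and \eqref{Lam}, $U_x=u_0'+\cI U$.

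\textbf{3.} \emph{\textup{(ii)} implies \textup{(i)}: the iteration.} We use the usual iteration for quasilinear equations, which is bounded in a strong norm and contracts in a weak one. Let $M=3M_0+1$ and $T\le\min(T_0,\frac12)$. Let $\mathcal B$ be the set of continuous $f$ on $Q_T^+$ with $\|f\|\le M$ and $\|f_x\|\le M$. It is complete in the supremum norm. Below, $K$ depends only on $M_0$.

Let $\mathcal Gh(x)=\int_0^\infty\eul^{-y}h(x+y)\dd y$, so that $\mathcal Gh$ is the unique bounded solution of $r-r_x=h$. For $f\in\mathcal B$ define
\[
h=U-u_0+\Lambda(f^3/6)-\cI f,\qquad r=\mathcal Gh .
\]
By \eqref{int} and \eqref{Lam}, $\|h\|\le2M_0+KT$ and $\|h_x\|\le KT$. Since $r_x=\mathcal Gh_x$ and $r_{xx}=r_x-h_x$,
\[
\|r\|\le2M_0+KT,\qquad\|r_x\|+\|r_{xx}\|\le KT .
\]
Let $b$ solve
\[
b_t-\tfrac12f^2b_x=\tfrac12f^2r_x,\qquad b(\cdot,0)=u_0 .
\]
The backward integral curves of $\dot X=-\frac12f^2$ move to the right with bounded speed, so no boundary condition is needed. Integrating along them, we see that $b$ is Lipschitz in $(x,t)$, with $\|b\|\le M_0+KT$ and $\|b_x\|\le\eul^{M^2T}(M_0+KT)$. Hence $f\mapsto b+r$ maps $\mathcal B$ into itself for small $T$.

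Let $\delta$ denote the difference between the quantities built from $(f,U)$ and from $(\tilde f,\tilde U)$. Using $r_x=r-h$, we get $\|\delta r\|+\|\delta r_x\|\le K\|\delta U\|+KT\|\delta f\|$. Moreover, almost everywhere,
\[
(\delta b)_t-\tfrac12f^2(\delta b)_x=\tfrac12\,\delta(f^2)\,(\tilde b_x+\tilde r_x)+\tfrac12f^2\,\delta r_x .
\]
Therefore $\|\delta(b+r)\|\le K\|\delta U\|+KT\|\delta f\|$. For small $T$ the map is a contraction, and its fixed point $u$ depends on $U$ as stated.

\textbf{4.} \emph{The fixed point is a solution.} For $f=u=b+r$ we have $b_t=\frac12u^2u_x=N_x$. So $u=u_0+\cI N_x+r$, and $r(\cdot,0)=0$. Put $\rho=U-u_0+\Lambda N$ and $d=\rho-r$. By \eqref{int}, \eqref{Lam} and the definition of $r$,
\[
\rho_x=\cI(u_0+\rho+\cI N_x)=\cI u+\cI d,\qquad r_x=r-h=\cI u-d .
\]
Thus $d-d_x=-\cI d$, that is, $d=-\mathcal G\cI d$. This gives $\|d\|\le T\|d\|$, so $d=0$. Then $r_x=\cI u$, which is the second equation in \eqref{int}.
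\end{proof}

Condition (ii) does not require decay, and among the spaces $L^p$ its range is exactly $p<4$.

\begin{proposition}\label{prop:Lp}
Let $u_0\in W^{1,\infty}(0,\infty)$. Condition \textup{(ii)} holds for every $T_0$ if $u_0$ has a bounded primitive, or if $u_0\in L^p$ for some $1\le p<4$. It fails for some $u_0\in L^4\cap W^{1,\infty}$.
\end{proposition}

\begin{proof}
If $u_0=f'$ with $f$ bounded, then $U=u_0+L(t)f$ satisfies \eqref{int} by \eqref{L}. Now let $u_0\in L^p$. Since $u_0$ is bounded, we may assume that $2\le p<4$. Put
\begin{equation}\label{U}
U(x,t)=u_0(x)+\int_0^\infty E_y(y,t)u_0(x+y)\dd y .
\end{equation}
As $p'>4/3$, the map $t\mapsto E_y(\cdot,t)$ is continuous into $L^{p'}$, with norm $Kt^{1/p}$. So $U$ is continuous and
\begin{equation}\label{Ubound}
\|U(\cdot,t)\|\le\|u_0\|+Kt^{1/p}\|u_0\|_{L^p}.
\end{equation}
For compactly supported $u_0$ we have $U_t=-\int_0^\infty E(y,t)u_0(x+y)\dd y$, and an integration by parts gives $U_{xt}=U$. The general case follows by truncation and \eqref{Ubound}.

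For the last assertion, note first that $U_x=u_0'+\cI U$ has at most one solution in $L^\infty(Q_T^+)$. Indeed, suppose that $U_x=\cI U$. For $\sigma>0$, the bounded function $\hat U(x)=\int_0^T\eul^{-\sigma t}U(x,t)\dd t$ satisfies $\sigma\hat U'-\hat U=-\eul^{-\sigma T}(\cI U)(x,T)$. Hence $|\hat U|\le T\|U\|\eul^{-\sigma T}$ for all $\sigma>0$. By the Paley--Wiener support theorem for the Laplace transform, $U=0$.

Let $\mathcal X=L^4\cap W^{1,\infty}$. Let $\mathcal X_n$ consist of those $u_0\in\mathcal X$ for which $U_x=u_0'+\cI U$ has a solution in $L^\infty(Q^+_{1/n})$ with $\|U\|\le n$. These sets are convex and symmetric, and they are closed by weak-$*$ compactness. Suppose that (ii) holds for all $u_0\in\mathcal X$. By Baire's theorem, some $\mathcal X_n$ contains a ball centered at the origin. For compactly supported $u_0$ the solution is \eqref{U}. Evaluating it at $x=0$ and $t=1/n$, we obtain
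\[
\Big|\int_0^\infty y^{-1/2}J_1(2\sqrt{ty})\,u_0(y)\dd y\Big|\le K\|u_0\|_{\mathcal X}.
\]
Take $u_0=\chi_R(y)J_1(2\sqrt{ty})$, where $0\le\chi_R\le1$ is $1$-Lipschitz, equals one on $[2,R]$ and vanishes outside $[1,R+1]$. As $R\to\infty$, the left side grows like $\log R$ and the right side like $(\log R)^{1/4}$. This is a contradiction.
\end{proof}

For square integrable data, the solution continues until its slope becomes unbounded.

\begin{theorem}\label{thm:L2}
Let $u_0\in L^2\cap W^{1,\infty}(0,\infty)$. There are $T^*\in(0,\infty]$ and a function $u$ that solves Problem I, with $u,u_x\in L^\infty(Q_T^+)$, for every $T<T^*$. If $T^*<\infty$, then $\|u_x(\cdot,t)\|\to\infty$ as $t\uparrow T^*$. Moreover,
\begin{equation}\label{tail}
\int_l^\infty u^2(x,t)\dd x\le\int_l^\infty u_0^2(x)\dd x,\qquad l\ge0,\quad 0\le t<T^* .
\end{equation}
If $\varrho$ is a positive nondecreasing weight and $u_0,u_0',u_0''\in L^2(\varrho\dd x)$, then $u,u_x,u_{xx}\in L^2(\varrho\dd x)$ for every $t<T^*$.
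\end{theorem}

\begin{proof}
We have $\|u_0\|^3\le3\|u_0\|_{L^2}^2\|u_0'\|$. By Theorem~\ref{thm:ex} and \eqref{Ubound}, the solution exists for a time that depends only on upper bounds for $\|u_0\|_{L^2}$ and $\|u_0'\|$.

Suppose first that $u_0=0$ for $x\ge R$. By Theorem~\ref{thm:main}, $u=0$ for $x\ge R$. Then \eqref{z} gives $c'=-g(R,t)$, so $u_t=\frac12u^2u_x+v$ with $v=-\int_x^\infty u\dd y$. Hence $(u^2)_t=(\frac14u^4+v^2)_x$, and \eqref{tail} follows. A general $u_0$ is the limit in $L^2\cap L^\infty$ of truncations with uniformly bounded Lipschitz constants. So \eqref{tail} holds on the local interval of existence, by continuous dependence and Fatou's lemma. We can therefore restart the solution with a fixed time step whenever $\|u_x\|$ is below a given bound. This gives $T^*$, the criterion for $T^*<\infty$, and \eqref{tail} for all $t<T^*$.

Integrating \eqref{tail} in $l$ shows that $\|u(\cdot,t)\|_{L^2(\varrho)}\le\|u_0\|_{L^2(\varrho)}$. Let $Y(a,t)=u(X(a,t),t)$. Differentiating \eqref{char} with respect to $a$, at points where $u_0'(a)$ exists, gives $\dot X_a=-YY_a$ and $\dot Y_a=YX_a$. Thus
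\[
X_a+\ii Y_a=(1+\ii u_0'(a))\exp\Big(\ii\int_0^tY\dd s\Big).
\]
Fix $T<T^*$. Since $|Y_a|\le\|u_x\|X_a$, the maps $X(\cdot,t)$ are uniformly bi-Lipschitz for $t\le T$, and
\[
\arctan u_x(X(a,t),t)=\arctan u_0'(a)+\int_0^tu(X(a,s),s)\dd s .
\]
Also $\varrho(X(a,t))\le\varrho(X(a,s))$ for $s\le t$. So this formula bounds $u_x$ in $L^2(\varrho)$ uniformly for $t\le T$, and its derivative in $a$ then bounds $u_{xx}$.
\end{proof}

\begin{remark}
The weight $\varrho=1+x^4$ gives a solution in the space $H^{2,2}$ of \cite{KS} for every $u_0\in H^{2,2}$. The quantity assumed in \cite{KS} to be bounded away from zero represents $(1+u_x^2)^{-1/2}$. By Theorem~\ref{thm:L2}, the latter is bounded away from zero on every $[0,T]$ with $T<T^*$, and not up to a finite $T^*$.
\end{remark}

\section{The existence result for Problem II}\label{sec:6}

We now show that the necessary conditions \eqref{comp} are sufficient, even for boundary values that are only continuous. Put
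\[
\eta(t)=\frac12\int_0^tv_0^2\sqrt{1+v_1^2}\dd s,\qquad
\mathcal E=\int_{-\infty}^0\Big(\sqrt{1+u_0'^2}-1\Big)\dd x,
\]
and $\theta_0=\arctan\max\big(\|u_0'\|_{L^\infty},\|v_1\|_{L^\infty}\big)$.

\begin{theorem}\label{thm:exII}
Let $u_0\in C^1(-\infty,0]$ with $u_0'\in L^2\cap L^\infty$, let $v_0,v_1\in C[0,T]$, and assume \eqref{comp}.
\begin{enumerate}[(i)]
\item Either Problem II has a solution on $Q_T^-$ with bounded $u_x$, or there is $T^*\in(0,T]$ such that it has such a solution on $Q^-_{T'}$ for every $T'<T^*$, and $\|u_x(\cdot,t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$. In the second case,
\[
\theta_0+\sqrt{2T^*\big(\mathcal E+\eta(T^*)\big)}\ge\frac\pi2 .
\]
\item For $t>0$ in the interval of existence, $u(\cdot,t)\in H^2_{\mathrm{loc}}(-\infty,0]$ if and only if $u_0\in H^2_{\mathrm{loc}}(-\infty,0]$, the function $v_1$ is absolutely continuous on $[0,t]$, and
\begin{equation}\label{H2}
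v_1'=v_0h\qquad\text{for some }h\in L^2(0,t).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We use the transformation of \cite{SS} to the sine--Gordon equation. Let $\mathcal D=\{(y,t):0\le t\le T,\ y\le\eta(t)\}$.

\textbf{1.} \emph{Construction.} Define $G$ on $(-\infty,\eta(T)]$ by
\[
G\Big(\int_0^x\sqrt{1+u_0'^2}\dd x'\Big)=\arctan u_0'(x)\quad(x\le0),\qquad
G(\eta(t))=\arctan v_1(t)-\int_0^tv_0\dd s .
\]
The function $\eta$ is constant exactly on the intervals where $v_0\equiv0$. So $G$ is well defined and continuous, by \eqref{comp}. The system
\[
\theta(y,t)=G(y)+\int_0^t\hat u(y,s)\dd s,\qquad
\hat u(y,t)=v_0(t)-\int_y^{\max(y,\eta(t))}\sin\theta(y',t)\dd y'
\]
is a Volterra equation for $\theta$ with a Lipschitz nonlinearity. Picard iteration gives a unique continuous solution on $(-\infty,\eta(T)]\times[0,T]$. On $\mathcal D$ we have $\theta_t=\hat u$ and $\hat u_y=\sin\theta$. On the curve $y=\eta(t)$ we have $\hat u=v_0$ and $\theta=\arctan v_1$, and so $\eta'\cos\theta=\frac12v_0^2$ there. Put
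\[
\hat x(y,t)=-\int_y^{\eta(t)}\cos\theta(y',t)\dd y' .
\]
Then $\hat x_y=\cos\theta$ and
\[
\hat x_t=-\tfrac12v_0^2+\int_y^{\eta(t)}\hat u\,\hat u_y\dd y'=-\tfrac12\hat u^2 .
\]
At $t=0$, the map $y\mapsto(\hat x,\hat u)$ is the arclength parametrization of the graph of $u_0$.

\textbf{2.} \emph{A bound on $\theta$.} Let $\tau(y)$ be the first time at which $(y,\tau)\in\mathcal D$. Then $|\theta(y,\tau(y))|\le\theta_0$. Since $-\hat x(y,t)\le\eta(t)-y$, for $(y,t)\in\mathcal D$ we have
\[
\frac12\int_{\tau(y)}^t\hat u^2(y,s)\dd s=\hat x(y,\tau(y))-\hat x(y,t)\le\hat x(y,\tau(y))-y+\eta(t)\le\mathcal E+\eta(t).
\]
Indeed, $\hat x(y,\tau(y))-y$ equals $\int_y^0(1-\cos G)\dd y'\le\mathcal E$ if $y\le0$, and equals $-y$ if $y>0$. By the Cauchy--Schwarz inequality, $\theta$ is H\"older continuous in $t$ on $\mathcal D$, uniformly in $y$. Therefore $\mu(t)=\sup_{y\le\eta(t)}|\theta(y,t)|$ is continuous, and
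\[
\mu(t)\le\theta_0+\sqrt{2t(\mathcal E+\eta(t))}.
\]

\textbf{3.} \emph{Return to $x$.} Suppose that $\mu<\pi/2$ on $[0,T']$. Then $\hat x(\cdot,t)$ is a bi-Lipschitz map of $(-\infty,\eta(t)]$ onto $(-\infty,0]$. Define $u(\hat x(y,t),t)=\hat u(y,t)$. The functions $u$ and $u_x=\tan\theta$ are continuous and take the prescribed initial and boundary values. For a test function $\varphi$, put $\hat\varphi(y,t)=\varphi(\hat x(y,t),t)$. Then
\[
\iint u_x\big(\varphi_t-\tfrac12u^2\varphi_x\big)\dd x\dd t
=\iint\sin\theta\;\hat\varphi_t\dd y\dd t
=-\iint\hat u\,\hat\varphi\cos\theta\dd y\dd t
=-\iint u\varphi\dd x\dd t .
\]
This is \eqref{SP}. Part (i) follows, with $T^*$ the first time at which $\mu=\pi/2$, if there is one.

\textbf{4.} \emph{Regularity.} The function $\theta(\cdot,t)-G$ is Lipschitz. Hence $u(\cdot,t)\in H^2_{\mathrm{loc}}(-\infty,0]$ if and only if $G\in H^1_{\mathrm{loc}}(-\infty,\eta(t)]$. On $y\le0$ this says that $u_0\in H^2_{\mathrm{loc}}$.

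If $G\in H^1(0,\eta(t))$, then $G\circ\eta$ is absolutely continuous and $(G\circ\eta)'=h_1\sqrt{\eta'}$, where $h_1=G'(\eta)\sqrt{\eta'}\in L^2(0,t)$. Conversely, such a representation with $h_1\in L^2$ gives
\[
|G(\eta(t_2))-G(\eta(t_1))|^2\le\big(\eta(t_2)-\eta(t_1)\big)\int_{t_1}^{t_2}h_1^2\dd s ,
\]
and $G\in H^1(0,\eta(t))$ by the criterion of F.~Riesz. Since $\sqrt{\eta'}$ is comparable to $|v_0|$ and $G\circ\eta=\arctan v_1-\int_0^tv_0\dd s$, the representation is equivalent to \eqref{H2}.
\end{proof}

\begin{remark}
The data $u_0=0$, $v_0(t)=v_1(t)=t$ are smooth and satisfy \eqref{comp}, but they violate \eqref{H2} for every $t>0$. By Proposition~\ref{prop:uniqII}, no solution with these data has $u_{xx}(\cdot,t)\in L^2(-\infty,0)$ for small $t>0$. Thus \eqref{H2} has to be added to the compatibility conditions of \cite[Section~9]{KS} in order to obtain a solution in the space used there.
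\end{remark}

\appendix

\section{Linear systems with continuous coefficients}

The following form of the Frobenius theorem goes back to Hartman and Wintner \cite{HW}.

\begin{lemma}\label{lem:frob}
Let $A$ and $B$ be continuous matrix functions on $Q_T^+$ with $A_t-B_x+[A,B]=0$ in the sense of distributions. Then there is $\Psi\in C^1(Q_T^+)$ with $\Psi_x=A\Psi$, $\Psi_t=B\Psi$ and $\Psi(0,0)=I$.
\end{lemma}

\begin{proof}
Let $M$ solve $M_x=AM$, $M(0,t)=I$. Denote by $A^\delta$, $B^\delta$ and $[A,B]^\delta$ the mollifications in $t$, and let $M_\delta$ solve the same problem with $A^\delta$ in place of $A$. Then $B^\delta_x=A^\delta_t+[A,B]^\delta$ is continuous. The function
\[
Y=\partial_tM_\delta-B^\delta M_\delta+M_\delta B^\delta(0,t)
\]
vanishes at $x=0$ and satisfies
\[
Y_x=A^\delta Y+\big([A^\delta,B^\delta]-[A,B]^\delta\big)M_\delta .
\]
As $\delta\to0$, we therefore have $M_\delta\to M$ and $Y\to0$ locally uniformly on $[0,\infty)\times(0,T)$. Hence $M_t=BM-MB(0,t)$, and by continuity this holds up to $t=0$ and $t=T$. Now take $\Psi=M\Psi_0(t)$, where $\dot\Psi_0=B(0,t)\Psi_0$ and $\Psi_0(0)=I$.
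\end{proof}

\end{document}
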